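\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\go}{\mathfrak o}
\newcommand{\pka}{\partial_\kappa}
\newcommand{\pqr}{\partial_{\mathrm{QR}}}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\calL}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rg}{rg}

\begin{document}

\title[SBE and boundaries without domination]{Sublinear biLipschitz equivalence and boundaries without the domination hypothesis}
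\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pallier and Qing showed that a sublinear biLipschitz equivalence (SBE) with error $\theta$ preserves the $\kappa$-Morse boundary when $\kappa$ dominates $\theta$. We determine what happens without this hypothesis. Every SBE, whatever its error, preserves the quasi-redirecting boundary, which contains all the $\kappa$-Morse boundaries. For the $\kappa$-Morse boundary itself, domination is necessary even among finitely generated groups: whenever it fails, we construct two $\theta$-SBE groups, one with a Morse element and the other with empty $\kappa$-Morse boundary. In particular, the Morse boundary of groups is not invariant under SBEs with any prescribed unbounded error.
\end{abstract}
\maketitle

\section{Introduction}

A sublinear biLipschitz equivalence, or SBE, satisfies the inequalities of a quasi-isometry with an additive error $\theta(r)=o(r)$ on the ball of radius $r$. Cornulier introduced these maps to compare asymptotic cones of Lie groups \cite{Cor11}, and later proved that they preserve the Gromov boundaries of hyperbolic groups \cite{Cor19}. For general spaces one has the following theorem of Pallier and Qing.

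\begin{theorem*}[{\cite[Theorem A]{PQ}}]
Let $\Phi\colon X\to Y$ be a $\theta$-SBE between proper geodesic spaces. If the sublinear function $\kappa$ dominates $\theta$, that is, if $\theta=O(\kappa)$, then $\Phi$ induces a homeomorphism $\pka X\to\pka Y$ of $\kappa$-Morse boundaries.
\end{theorem*}

The hypothesis ties the choice of boundary to the map. We answer two questions that this raises.
\begin{enumerate}
\item (See \S\ref{subsec:intro-sbe}.) Is there a boundary, going beyond the sublinearly Morse directions, that all SBEs preserve?
\item (See \S\ref{subsec:intro-groups}.) Can the hypothesis be weakened for finitely generated groups, where homogeneity might be expected to help?
\end{enumerate}

\subsection{Boundaries}

The Morse boundary \cite{Cordes} consists of the rays that are stable in the way that geodesics of hyperbolic spaces are. Qing, Rafi and Tiozzo \cite{QRT} allowed the stability bound to grow like $\kappa$ and obtained the larger space $\pka X$. For $\kappa=1$ its points are those of the Morse boundary. Qing and Rafi \cite{QR} then organized \emph{all} quasi-geodesic rays into a poset $P(X)$. Under three assumptions, recalled in \S\ref{subsec:qr}, this poset carries a topology and is called the quasi-redirecting boundary $\pqr X$. It is a quasi-isometry invariant and contains every $\pka X$ as a subspace. It can be strictly larger than their union, as it is for the Croke--Kleiner group. The assumptions have been checked for many groups \cite{QR,NQ}.

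The only other invariance theorem of this kind that we know beyond quasi-isometries is that of Jana and Qing \cite{JQ}, for first passage percolation. Like \cite{PQ}, it concerns sublinearly Morse directions.

\subsection{Sublinear biLipschitz equivalence}\label{subsec:intro-sbe}

Our first result puts no condition on the error.

\begin{introthm}[Theorem \ref{thm:qr}]\label{th:A}
Every SBE $\Phi\colon X\to Y$ between proper geodesic spaces induces an isomorphism of posets $\Phi_\star\colon P(X)\to P(Y)$. When the quasi-redirecting boundaries are defined, $\Phi_\star\colon\pqr X\to\pqr Y$ is a homeomorphism, and the homeomorphisms of Pallier and Qing are its restrictions. Among finitely generated groups, the existence of the quasi-redirecting boundary is also an SBE invariant.
\end{introthm}

The proof shows that in the definition of $P(X)$ one may replace quasi-geodesics by Lipschitz paths that leave the base-point at linear speed. A sublinear error does not affect this weaker condition.

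\subsection*{Application}
Suppose that two groups are hyperbolic relative to subgroups $K$ for which $P(K)$ is a point. Their quasi-redirecting boundaries are then their Bowditch boundaries \cite{QR}. By Theorem \ref{th:A}, an SBE between them gives a homeomorphism of the whole Bowditch boundaries, parabolic points included.

\subsection{Finitely generated groups}\label{subsec:intro-groups}

Pallier and Qing remark, without giving an example, that Morse boundaries are not SBE invariant in general. Among spaces this is easy to see: attach slowly growing circles along a ray. Among groups every configuration recurs at every point, and a Morse ray may have many ways of avoiding the obstacles that an SBE creates. Our main result is that domination is nevertheless needed, for every pair of functions.

\begin{introthm}[Section \ref{sec:proof}]\label{th:B}
Let $\theta$ and $\kappa$ be sublinear functions such that $\kappa$ does not dominate $\theta$. There are groups $G$ and $H$, each on three generators, and a bijective $(6000,\theta)$-SBE $G\to H$, such that $G$ contains a Morse element and $\pka H=\emptyset$.
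\end{introthm}

A Morse ray is $\kappa$-Morse, so $\pka G\neq\emptyset$. Together with the theorem of Pallier and Qing, this gives the exact range of invariance.

\begin{introcor}\label{cor:C}
For sublinear functions $\theta$ and $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ dominates $\theta$.
\item Any two $\theta$-SBE proper geodesic spaces have homeomorphic $\kappa$-Morse boundaries.
\item Any two $\theta$-SBE finitely generated groups have homeomorphic $\kappa$-Morse boundaries.
\item Emptiness of the $\kappa$-Morse boundary is a $\theta$-SBE invariant of finitely generated groups.
\end{enumerate}
\end{introcor}

In particular, the Morse boundary of groups is a $\theta$-SBE invariant only when $\theta$ is bounded. Theorem \ref{th:B} becomes false if the groups are required to be finitely presented (Remark \ref{rem:fp}). We do not know whether some pair of finitely presented groups is SBE with different Morse boundaries.

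The groups are built one scale at a time, in the spirit of \cite{OOS} and \cite{BZ}, from central extensions of the lamplighter group that go back to Hall \cite{Hall}. Each stage has three scales $n_j\ll\rho_j\ll n_{j+1}$. Commutation relations at scale $n_{j+1}$ create a detour around any geodesic that does not follow one of a family of distinguished lines for $\rho_j$ steps. In $G$, the axis of a generator is a distinguished line. In $H$, every distinguished line meets an obstacle of size $n_j\gg\kappa(n_{j+1})$ in every stretch of $\rho_j$ steps. The SBE inserts these obstacles, and it can afford to do so because $n_j\le\theta(\rho_j)$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:qr} proves Theorem \ref{th:A}. Section \ref{sec:towers} constructs the two groups, and Section \ref{sec:proof} proves Theorem \ref{th:B}. The last two sections are independent of Section \ref{sec:qr}.

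\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and sublinear functions}
The spaces $X$ and $Y$ are proper and geodesic, with base-points $\go$, and $\|x\|=d(\go,x)$. A \emph{sublinear function} is a concave nondecreasing function $\theta\colon[0,\infty)\to[1,\infty)$ with $\theta(r)=o(r)$. It satisfies $\theta(\lambda r)\le\lambda\theta(r)$ for $\lambda\ge1$. Groups carry word metrics, and their boundaries are those of their Cayley graphs.

For an open set $V\subset X$ and $\Lambda\ge1$, let $d_{V,\Lambda}$ be the length metric in which length inside $V$ is counted $\Lambda$ times. We have $d\le d_{V,\Lambda}\le\Lambda d$. So this metric is proper and geodesic, and its geodesics are $(\Lambda,0)$-quasi-geodesics for $d$.

\subsection{Sublinear biLipschitz equivalence}
A map $\Phi\colon X\to Y$ is an \emph{$(L,\theta)$-SBE} if
\[
L^{-1}d(x,x')-\theta(r)\le d(\Phi x,\Phi x')\le L\,d(x,x')+\theta(r),\qquad r=\max(\|x\|,\|x'\|),
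\]
and $d(y,\Phi X)=O(\theta(\|y\|))$ for $y\in Y$. A \emph{$\theta$-SBE} is an $(L,C\theta)$-SBE for some $L$ and $C$. It has an inverse: a $\theta$-SBE $\overline\Phi\colon Y\to X$ such that $\overline\Phi\Phi$ and $\Phi\overline\Phi$ move each point $x$ by $O(\theta(\|x\|))$ \cite[Proposition 2.4]{Cor19}. We may assume that both maps preserve the base-points.

\subsection{The $\kappa$-Morse boundary}
A ray $\gamma$ is \emph{$\kappa$-Morse} if there is a function $m_\gamma$ such that every point $x$ of every $(q,Q)$-quasi-geodesic with endpoints on $\gamma$ satisfies $d(x,\gamma)\le m_\gamma(q,Q)\kappa(\|x\|)$. This is equivalent to the definition used in \cite{PQ}, by \cite[Proposition 3.10]{QRT}. The points of $\pka X$ are the $\kappa$-Morse quasi-geodesic rays up to sublinear tracking. Each is represented by a $\kappa$-Morse geodesic ray from $\go$ \cite{QRT}.

The next lemma is a form of the middle recurrence of \cite{DMS,ADT}; see \cite{JQ} for a sublinear version. We include a proof because we need the bound in terms of $\kappa$ itself.

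\begin{lemma}\label{lem:middle}
Let $\gamma$ be a $\kappa$-Morse geodesic ray from $\go$. There is $m\ge1$ such that, for $r<s$, every path from $\gamma(r)$ to $\gamma(s)$ of length at most $4(s-r)$ comes within $m\kappa(s)$ of the middle third of $\gamma[r,s]$.
\end{lemma}

\begin{proof}
Take $m=10m_\gamma(13,0)+1$, and let $V$ be the open $m\kappa(s)$-neighbourhood of the middle third. Suppose that such a path avoids $V$. Then a $d_{V,13}$-geodesic $\beta$ from $\gamma(r)$ to $\gamma(s)$ has $d_{V,13}$-length at most $4(s-r)$, and so it lies in the ball of radius $5s$. Each $x\in\beta$ is within $5m_\gamma(13,0)\kappa(s)$ of $\gamma$, hence within twice that distance of $\gamma(\|x\|)$. So the points of $\beta$ with norm in the middle third of $[r,s]$ lie in $V$. They contribute at least $13(s-r)/3$ to the $d_{V,13}$-length, a contradiction.
\end{proof}

\subsection{The quasi-redirecting boundary}\label{subsec:qr}
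We follow \cite{QR}, using a single quasi-geodesic constant. A \emph{$k$-ray} is a $k$-Lipschitz map $\alpha\colon[0,\infty)\to X$ with $\alpha(0)=\go$ and $d(\alpha(s),\alpha(s'))\ge|s-s'|/k-k$. A path $\gamma$ \emph{redirects $\alpha$ to $\beta$ at radius $r$} if it agrees with $\alpha$ until $\alpha$ first reaches norm $r$, and some tail of $\gamma$ is a tail of $\beta$ up to a time shift. We write $\alpha\preceq\beta$ if, for some $k$, this can be done at every radius by a $k$-ray. This is a preorder, and $P(X)$ is the associated poset. The three assumptions are as follows.
\begin{itemize}
\item[(QR0)] For some $k_0$, every point of $X$ lies on a $k_0$-ray.
\item[(QR1)] For some $k_0$, every $\bfa\in P(X)$ contains a $k_0$-ray $\underline a$.
\item[(QR2)] For every $\bfa$ there is a function $f_\bfa$ such that each $k$-ray $\beta\preceq\underline a$ is redirected to $\underline a$ at every radius by an $f_\bfa(k)$-ray.
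\end{itemize}
The first holds in every infinite finitely generated group \cite[Lemma 2.5]{QR}.

Under these assumptions, a neighbourhood basis of $\bfa$ in $\pqr X$ is given by sets $\calU(\bfa,r)$, $r>0$. A class $\bfb$ lies in $\calU(\bfa,r)$ if, for all $k$, each $k$-ray in $\bfb$ is redirected to $\underline a$ at radius $r$ by an $f_\bfa(k)$-ray. Here $f_\bfa$ is a function as in (QR2), enlarged by an explicit margin. The quasi-isometry invariance \cite[Theorem B]{QR}, applied to the identity, shows that the topology does not depend on the choices. We may therefore take $f_\bfa$ as large as we wish and let $k$ run over the integers.

\section{SBE on quasi-redirecting boundaries}\label{sec:qr}

In this section a constant is \emph{controlled} if it depends only on the constants of the given paths and on the SBE under consideration.

\subsection{Escaping paths}

\begin{definition}
A \emph{$k$-escaping path} is a $k$-Lipschitz map $p\colon[0,\infty)\to X$ with $p(0)=\go$ and $\|p(s)\|\ge s/k-k$. We write $p\preceq_e p'$ if, for some $k$, $p$ is redirected to $p'$ at every radius by a $k$-escaping path. We write $p\simeq p'$ if this holds in both directions.
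\end{definition}

Every $k$-ray is $k$-escaping.

\begin{lemma}\label{lem:bridge}
Let $p,p'$ be $k$-escaping, let $m$ be either $\|p(u)\|$ or $\|p'(v)\|$, and assume that $d(p(u),p'(v))\le m/2$. The concatenation of $p[0,u]$, a geodesic and $p'[v,\infty)$ is escaping with a controlled constant.
\end{lemma}

\begin{proof}
The points of the geodesic have norm in $[m/2,3m/2]$. Hence $u\le k(3m/2+k)$, and at unit speed the geodesic is completed by time $2km+k^2$. For $v'\ge v$ we have $m\le2\|p'(v)\|\le2kv'$, so $p'(v')$ is reached by time $5k^2v'+k^2$. Since $v'\le k(\|p'(v')\|+k)$, the time at which any point is reached is bounded by an affine function of its norm, with controlled coefficients.
\end{proof}

It follows that $p\simeq p'$, with controlled constants, if there are such pairs of points with $m$ arbitrarily large. It also follows that $\preceq_e$ is transitive with controlled constants. Indeed, let $g$ redirect $p$ to $p'$ at radius $r$. Choose a far point on the common tail of $g$ and $p'$, and a path $g'$ that redirects $p'$ to $p''$ beyond that point. Then switch from $g$ to $g'$ at that point.

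\begin{lemma}[Straightening]\label{lem:straight}
Let $p$ be $k$-escaping, let $0<\varepsilon\le1/4$, and put $\Lambda=25k^3/\varepsilon$. There is a $\Lambda$-ray $\beta$ with $d(x,p)\le\varepsilon(1+\|x\|)$ for all $x\in\beta$. In particular $\beta\simeq p$.
\end{lemma}

\begin{proof}
Put $\delta(x)=d(x,p)/(1+\|x\|)$. Since $d(x,p)\le\|x\|$, we have
\[
|\delta(x)-\delta(z)|\le 2d(x,z)/(1+\|x\|).
\]
Let $V=\{\delta>\varepsilon/2\}$ and $d'=d_{V,\Lambda}$. If $x\notin V$, a geodesic from $x$ to a nearest point of $p$ avoids $V$, because $d(x,p)$ decreases along it at least as fast as the norm. It ends at a point $p(s)$ with $s\le k(2\|x\|+k)$. Hence $d'(\go,x)\le3k^3(1+\|x\|)$.

Suppose that a $d'$-geodesic from $\go$ to $p(n)$ contains a point $z$ with $\delta(z)>\varepsilon$. Let $x,y$ be the endpoints of the maximal subarc in $V$ through $z$, with $\|x\|\ge\|y\|$. Then $d(x,z)>\varepsilon(1+\|x\|)/4$, so this subarc has $d'$-length greater than $6k^3(1+\|x\|)\ge d'(x,y)$. This is absurd. Thus these geodesics lie in $\{\delta\le\varepsilon\}$, and we take for $\beta$ a subsequential limit as $n\to\infty$.
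\end{proof}

The next lemma is a variant of the surgery lemmas of \cite{QRT,QR}.

\begin{lemma}\label{lem:surgery}
Let $\alpha,\gamma$ be $k$-rays and put $r=\min_{v\ge v_0}\|\gamma(v)\|$. If $r\ge k$ and $d(\gamma(v_0),\alpha)\le r/4$, then a $24k^3$-ray redirects $\alpha$ to $\gamma$ at radius $r/2$.
\end{lemma}

\begin{proof}
Choose $u_0$ with $d(\alpha(u_0),\gamma(v_0))\le r/4$. For $v\ge v_0$ we have $v\le2k\|\gamma(v)\|$. In particular $v_0\le2kr$, which gives $\|\alpha(u_0)\|\le3k^2r$ and $u_0\le4k^3r$. Put $\Lambda=24k^3$, and let $(u,v)$ minimize
\[
\Lambda\,d(\alpha(u),\gamma(v))+u-v\qquad\text{on }[0,u_0]\times[v_0,\infty).
\]
The minimum exists since $\Lambda>k$. Write $D=d(\alpha(u),\gamma(v))$. Comparison with $(u_0,v_0)$ gives $\Lambda D\le\Lambda r/4+u_0+v\le\Lambda\|\gamma(v)\|/2$, so $\|\alpha(u)\|\ge r/2$. For $u'\le u$ and $v'\ge v$, minimality gives
\[
d(\alpha(u'),\gamma(v'))\ge D+(u-u'+v'-v)/\Lambda .
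\]
If $y$ lies on a geodesic from $\alpha(u)$ to $\gamma(v)$, the case $v'=v$ yields $d(\alpha(u'),y)\ge d(\alpha(u),y)+(u-u')/\Lambda$. The case $u'=u$ yields the symmetric bound for $d(y,\gamma(v'))$. So $\alpha[0,u]$, this geodesic and $\gamma[v,\infty)$ form a $\Lambda$-ray.
\end{proof}

\begin{proposition}\label{prop:same}
For every $k$ there is $k'$ with the following property. If $\alpha,\beta$ are $k$-rays, $r\ge k'$, and a $k$-escaping path redirects $\alpha$ to $\beta$ at radius $4k^2r$, then a $k'$-ray redirects $\alpha$ to $\beta$ at radius $r$.
\end{proposition}

\begin{proof}
Let $p$ be the escaping path. Straighten it to a $\Lambda$-ray $\gamma$ with $\varepsilon=1/(20k^2)$, and assume $r\ge\Lambda$. The last point of $\gamma$ of norm $2r$ is within $r/2$ of a point $p(s)$ with $s\le4kr$, and $p(s)=\alpha(s)$. By Lemma \ref{lem:surgery}, a ray $\gamma_1$ with controlled constant redirects $\alpha$ to $\gamma$ at radius $r$.

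A far point $x$ of $\gamma_1$ lies on $\gamma$, so it is within $\varepsilon(1+\|x\|)$ of a point $\beta(v_0)$. Moreover $\|\beta(v)\|\ge\|x\|/(2k^2)-k$ for all $v\ge v_0$. When $\|x\|$ is large, Lemma \ref{lem:surgery} therefore applies to $\gamma_1$ and $\beta$. It redirects $\gamma_1$ to $\beta$ at a radius greater than $r$, with controlled constant.
\end{proof}

Thus $\preceq$ and $\preceq_e$ agree on rays. By Lemma \ref{lem:straight}, \emph{$P(X)$ is the poset of escaping paths modulo $\simeq$}. We next describe the topology in a similar way.

\begin{lemma}\label{lem:convergence}
Assume \textup{(QR0)--(QR2)}. Then $\bfb_n\to\bfa$ in $\pqr X$ if and only if the following holds: for every $k$, whenever $k$-rays $\beta_i\in\bfb_{n_i}$ with $n_i\to\infty$ converge locally uniformly to $\beta$, we have $\beta\preceq\underline a$.
\end{lemma}

\begin{proof}
Suppose that $\bfb_n\to\bfa$, and fix $s$. For large $i$, some $f_\bfa(k)$-ray agrees with $\beta_i$ on $[0,s]$ and shares a tail with $\underline a$. It passes within distance $1$ of $\beta(s)$. Letting $s\to\infty$ in Lemma \ref{lem:bridge} gives $\beta\preceq_e\underline a$.

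For the converse, we take $f_\bfa(k)$ large enough for two properties to hold.
\begin{enumerate}
\item Every $k$-ray is redirected to $\underline a$ at radius $k$ by an $f_\bfa(k)$-ray. For this it suffices to return to $\go$ and follow $\underline a$.
\item If $k$-rays $\beta_i$ converge to $\beta\preceq\underline a$, then for each $r$ and all large $i$, an $f_\bfa(k)$-ray redirects $\beta_i$ to $\underline a$ at radius $r$. This follows from (QR2) for $\beta$, Lemma \ref{lem:bridge} and Proposition \ref{prop:same}.
\end{enumerate}
Suppose that $\bfb_n\notin\calU(\bfa,r)$ for infinitely many $n$. By (1), this is witnessed by $k$-rays with $k<r$. Along a subsequence $k$ is constant and the witnesses converge. By (2), their limit does not satisfy $\beta\preceq\underline a$.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

Let $\Phi\colon X\to Y$ be an $(L,\theta)$-SBE. Put $s_0=0$ and $s_{i+1}=s_i+\theta(s_i)$. For a $k$-escaping path $p$, let $\Phi_\#p$ agree with $\Phi p$ at the times $s_i$ and follow geodesics at constant speed in between. Since $\theta(s_{i+1})=O(\theta(s_i))$, the path $\Phi_\#p$ is Lipschitz and
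\begin{equation}\label{eq:close}
d(\Phi_\#p(s),\Phi p(s))\le C\theta(s),
\end{equation}
with controlled constants. Also $\|\Phi p(s)\|\ge(s/k-k)/L-\theta(ks)$. So $\Phi_\#p$ is escaping, with controlled constant.

\begin{theorem}\label{thm:qr}
The rule $[p]\mapsto[\Phi_\#p]$ defines an isomorphism of posets $\Phi_\star\colon P(X)\to P(Y)$. If $X$ satisfies \textup{(QR1)} and \textup{(QR2)}, then so does $Y$. If both spaces satisfy \textup{(QR0)--(QR2)}, then $\Phi_\star$ is a homeomorphism, and it extends the homeomorphism $\pka X\to\pka Y$ of \cite{PQ} for each $\kappa$ dominating $\theta$.
\end{theorem}

\begin{proof}
Let a $k$-escaping path $g$ redirect $p$ to $p'$ at radius $r$. Then $\Phi_\#g$ agrees with $\Phi_\#p$ up to a radius that tends to infinity with $r$. By \eqref{eq:close}, $\Phi_\#g(s)$ is at distance $o(s)$ from $\Phi_\#p'$. So Lemma \ref{lem:bridge} shows that $p\preceq_ep'$ implies $\Phi_\#p\preceq_e\Phi_\#p'$, with controlled constants. By \eqref{eq:close} again, $\overline\Phi_\#\Phi_\#p(s)$ is at distance $o(s)$ from $p(s)$, and likewise for the other composition. Hence $\Phi_\star$ and $\overline\Phi_\star$ are mutually inverse and preserve the order.

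Assume (QR1) and (QR2) for $X$. Straightening the paths $\Phi_\#\underline a$ with $\varepsilon=1/4$ gives rays $\underline a'$ that verify (QR1) for $Y$. Let $\beta'\preceq\underline a'$ be a $k$-ray, and straighten $\overline\Phi_\#\beta'$ to a ray $\beta$. Then $\beta\preceq\underline a$, and
\[
\beta'\simeq\Phi_\#\overline\Phi_\#\beta'\simeq\Phi_\#\beta\preceq_e\Phi_\#\underline a\simeq\underline a'.
\]
By (QR2) for $X$, all the constants in this chain depend only on $k$, $\bfa$ and $\Phi$. Transitivity and Proposition \ref{prop:same} give (QR2) for $Y$.

The boundaries are first countable, so continuity can be tested with Lemma \ref{lem:convergence}. Let $\bfb_n\to\bfa$, and let $k$-rays $\beta_i'\in\Phi_\star\bfb_{n_i}$ converge to $\beta'$. Straighten $p_i=\overline\Phi_\#\beta_i'$ with $\varepsilon=1/4$ to rays $\beta_i\in\bfb_{n_i}$. The constants are uniform in $i$, so after passing to a subsequence $p_i\to p$ and $\beta_i\to\beta$. Lemma \ref{lem:convergence} gives $\beta\preceq\underline a$. In the limit we have $d(x,p)\le(1+\|x\|)/4$ for $x\in\beta$, and $d(p(s),\overline\Phi\beta'(s))=O(\theta(s))$. Thus $\beta\simeq p\simeq\overline\Phi_\#\beta'$, and $[\beta']=\Phi_\star[\beta]\preceq\Phi_\star\bfa$. So $\Phi_\star$ is continuous, and by symmetry so is its inverse.

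Finally, the map of \cite{PQ} sends $[\alpha]$ to the class of a geodesic ray that tracks $\Phi\alpha$ sublinearly. That ray is equivalent to $\Phi_\#\alpha$ by Lemma \ref{lem:bridge}.
\end{proof}

\section{Two groups built from towers of trees}\label{sec:towers}

Let $F$ be the free group on $a,b,t$. For a word $w$, we write $|w|$ for its length and $\sigma(w)$ for the exponent sum of $b$. Subwords are always contiguous.

\subsection{Lamp groups}
Let $I$ be a finite set of positive integers. Make $\mathbb F_2^I\times\bigoplus_{\mathbb Z}\mathbb F_2$ into a group by
\[
(\zeta,f)(\zeta',f')=\Big(\zeta+\zeta'+\big(\textstyle\sum_if_if'_{i+n}\big)_{n\in I},\ f+f'\Big).
\]
Let $A_I$ be its semidirect product with $\langle b\rangle\cong\mathbb Z$, acting by the shift. This group is generated by $b$ and $a=(0,\delta_0)$, and $A_\emptyset$ is the lamplighter group. The word
\[
z_n=(ab^nab^{-n})^2
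\]
represents a central involution of $A_I$ if $n\in I$, and the identity otherwise.

The \emph{range} of a word in $a,b$ is the maximum of $|\sigma|$ over its subwords. The involutions $b^iab^{-i}$ and $b^jab^{-j}$ commute when $|i-j|<\min I$. Therefore:
\begin{equation}\label{eq:hall}
\text{a word of range less than $\min I$ that is trivial in $A_\emptyset$ is trivial in $A_I$.}
\end{equation}
Put $G_0=A_\emptyset*\langle t\rangle$, a quotient of $F$.

\subsection{Marked trees}

\begin{definition}
A \emph{marked tree} is an oriented simplicial tree $T$ with an action of $F$, a vertex $o$ fixed by $a$ and $b$, and an edge $e$ from $o$ to $to$ whose stabilizer has trivial image in $G_0$.
\end{definition}

The first example is the Bass--Serre tree $T_0$ of $G_0$. Its vertices are the cosets $gA_\emptyset$, and each $g\in G_0$ is an edge from $gA_\emptyset$ to $gtA_\emptyset$.

A word $w$ defines a \emph{walk} in $T$, through the vertices $uo$ for the prefixes $u$ of $w$. A letter $t^{\pm1}$ crosses an edge. A letter $a^{\pm1}$ or $b^{\pm1}$ is \emph{read at} the current vertex, and we let $w_x$ be the word formed by the letters read at $x$. Between two successive stays at $x$ the walk makes an \emph{excursion}, leaving and returning by the same edge. An excursion is conjugate into the stabilizer of $e$, so it is trivial in $G_0$. Consequently
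\[
\rg_T(w):=\max_x\,\operatorname{range}(w_x)=\max\{|\sigma(v)|:v\text{ is a subword of }w\text{ with }vo=o\}.
\]
This quantity is at most $|w|$, and it is subadditive under concatenation.

We now build a new marked tree from $T$. The data are a nonempty set $I$ and an $F$-invariant graph $\Gamma$ on the vertices of $T$. We require $\Gamma$ to be \emph{hereditary}: if $x$ and $y$ are adjacent in $\Gamma$, then so are any two distinct vertices of $[x,y]$. Let $\st(x)$ consist of $x$ and its neighbours in $\Gamma$.

Let $W$ be the graph product over $\Gamma$ of copies $A_x$ of $A_I$, and write $\lambda_x$ for the copy of $\lambda\in A_I$ in $A_x$. For a set $S$ of vertices, let $W_S$ be the subgroup generated by the $A_x$ with $x\in S$. It is a retract of $W$, by the map that kills the other factors. The group $F$ acts on $W$ by permuting the factors, and there is a homomorphism
\[
F\to W\rtimes F,\quad w\mapsto(\omega(w),w),\qquad\text{with}\quad\omega(a)=a_o,\quad\omega(b)=b_o,\quad\omega(t)=1.
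\]
Thus $\omega(w)$ is the product of the letters $a^{\pm1},b^{\pm1}$ of $w$, each placed in the factor of the vertex where it is read.

By heredity, each set $\{x:y\in\st(x)\}=\st(y)$ spans a subtree. Comparing presentations shows that $W$ is the fundamental group of the tree of groups over $T$ with vertex groups $W_{\st(x)}$ and edge groups $W_{\st(x)\cap\st(y)}$. Let $T^+$ be its Bass--Serre tree. The vertices of $T^+$ are the pairs $(\xi W_{\st(x)},x)$ with $\xi\in W$, and its edges are described likewise. The group $W\rtimes F$ acts on $T^+$, and hence so does $F$. The projection $T^+\to T$ is equivariant. So $T^+$ is a marked tree, based at the lifts of $o$ and $e$ with $\xi=1$, and $\rg_{T^+}\le\rg_T$.

\begin{lemma}\label{lem:small}
If $w$ fixes $o\in T$, is trivial in $G_0$, and has $\rg_T(w)<\min I$, then $\omega(w)=1$.
\end{lemma}

\begin{proof}
We use induction on $|w|$. The word $w$ consists of letters read at $o$ and excursions $t^{\pm1}vt^{\mp1}$. Each such $v$ satisfies the hypotheses, so the excursions contribute nothing to $\omega(w)$. Thus $\omega(w)$ is the value of $w_o$ in $A_o$. The word $w_o$ is trivial in $A_\emptyset$, and \eqref{eq:hall} applies.
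\end{proof}

\subsection{Towers}
Fix integers $n_j$ with $n_0=1$ and $n_{j+1}\ge1000n_j$, and put $I_j=\{n_j,100n_j\}$. A \emph{tower} is a sequence $T_0,T_1,\dots$ in which $T_j=T_{j-1}^+$ is formed with $I_j$ and a graph $\Gamma_j$. We require $\Gamma_j$ to have no edges when $j$ is odd. Write $W_j$ and $\omega_j$ for the objects of step $j$, and put
\[
K_0=\ker(F\to G_0),\qquad K_j=\{w\in K_{j-1}:\omega_j(w)=1\}.
\]
By induction, $K_j$ is the kernel of $F\to W_j\rtimes(F/K_{j-1})$, and it acts trivially on $T_j$. The \emph{group of the tower} is $F/\bigcap_jK_j$, with the generators $a,b,t$. Two words are equal in it if and only if they are equal in $G_0$ and have the same $\omega_j$ for all $j$.

A word in $a,b$ is read entirely at $o$. Hence the words $z_n$, $n\in\bigcup_{j\ge1}I_j$, represent commuting involutions of this group. For $n\in I_j$ we have $z_n\in K_{j-1}$, and $\omega_i(z_n)=1$ for all $i\ne j$.

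\begin{lemma}\label{lem:tower}
The following hold in the group of a tower.
\begin{enumerate}
\item A word $w\in K_{j-1}$ with $\rg_{T_{j-1}}(w)<n_j$ is trivial. In particular, a nontrivial element in the image of $K_{j-1}$ moves every vertex of the Cayley graph by at least $n_j$.
\item If $j$ is odd, $v$ fixes $o\in T_j$ and $\rg_{T_j}(v)\le100n_j$, then $v$ commutes with $z_n$ for $n\in I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma \ref{lem:small} gives $w\in K_j$. Since $\rg_{T_j}(w)<n_{j+1}$, we can iterate. The second assertion follows because $K_{j-1}$ is normal.

For (2), $\Gamma_j$ has no edges, so $\omega_j(v)\in A_o$. Also $v$ fixes $o\in T_{j-1}$, and $z_n$ is central in $A_o$. Hence $[v,z_n]\in K_j$. We have $\rg_{T_j}([v,z_n])\le400n_j<n_{j+1}$, so (1) applies.
\end{proof}

\subsection{Choice of scales}
From now on $\theta/\kappa$ is unbounded. For each odd $j$ in turn, put $N_j=\max(10^5\cdot2^j,n_{j-1})$, and choose an integer $R$ with $N_j^4\kappa(R)\le\theta(R)\le R$. Let $n_j=\lfloor\theta(R)/N_j^2\rfloor$, let $\rho_j$ be an odd integer in $[R/N_j,2R/N_j]$, and let $n_{j+1}=R$. By concavity $\theta(\rho_j)\ge\theta(R)/N_j$. So $n_{i+1}\ge1000n_i$ for all $i$, and for odd $j$
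\begin{equation}\label{eq:scales}
N_j\,\kappa(n_{j+1})\le n_j,\qquad N_jn_j\le\min(\rho_j,\theta(\rho_j)),\qquad N_j\rho_j\le2n_{j+1}.
\end{equation}
Put $D_0=0$. For odd $j$, put $D_j=\rho_j$, $D_{j+1}=2\rho_j$ and $c_j=z_{100n_j}$. Note that $\rho_j>6D_{j-1}$.

\subsection{The two towers}
A \emph{line} is a bi-infinite path that follows the orientation of its edges. The distance between two edges is measured between their midpoints.

\begin{lemma}\label{lem:select}
Let $\calL$ be a family of lines in a tree with root $o$, any two of which share at most $D$ edges. Let $\rho>6D$ be odd. There is a set $E$ of edges that contains exactly every $\rho$-th edge of each line in $\calL$, and whose members are at distance at least $\rho/3$ from each other and from $o$.
\end{lemma}

\begin{proof}
Let $g_\ell$ be the vertex of $\ell$ nearest to $o$. Well-order $\calL$ so that $d(o,g_\ell)$ is nondecreasing. If $\ell'$ precedes $\ell$, then
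\begin{equation}\label{eq:gate}
d(p,\ell')\ge d(p,g_\ell)-D\qquad\text{for all }p\in\ell.
\end{equation}
Indeed, for $p'\in\ell'$, the part of $[o,p]\cap[o,p']$ beyond $g_\ell$ lies in $\ell\cap\ell'$.

We treat the lines in order, keeping the selected edges $\rho/3$-separated. By \eqref{eq:gate}, any edge of $\ell$ selected earlier is within $D$ of $g_\ell$, so there is at most one such edge. If there is one, select the progression of step $\rho$ through it. Otherwise, select the progression whose two edges nearest to $g_\ell$ are at distance $\rho/2$ from it. In both cases the new edges are at distance at least $\rho/2$ from $g_\ell$, and hence from $o$. By \eqref{eq:gate} they are at distance at least $\rho/3$ from all earlier lines. So the separation persists, and no earlier line acquires a new selected edge.
\end{proof}

We construct two towers $(T_j)$ and $(T_j')$, using primes for the objects of the second. At the same time we construct isomorphisms of oriented trees $\varphi_j\colon T_j\to T_j'$ with $\varphi_j(o)=o$, and families $\calL_j$ of lines in $T_j$. The maps $\varphi_j$ need not be equivariant. We maintain three conditions.
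\begin{itemize}
\item[(L1)] $\calL_j$ contains the axis $\bigcup_it^ie$.
\item[(L2)] $\calL_j$ is $F$-invariant in $T_j$, and $\varphi_j\calL_j$ is $F$-invariant in $T_j'$.
\item[(L3)] Distinct lines of $\calL_j$ share at most $D_j$ edges.
\end{itemize}
We start with $T_0'=T_0$, $\varphi_0=\mathrm{id}$, and $\calL_0$ the set of translates of the axis. At each step we take $\Gamma_j'=\varphi_{j-1}\Gamma_j$. Then $\varphi_{j-1}$ induces an isomorphism $W_j\to W_j'$, which we also call $\varphi_{j-1}$, and an isomorphism $\varphi_{j-1}^+\colon T_j\to T_j'$.

\subsubsection*{Odd $j$}
Write $c=c_j$ and $\rho=\rho_j$. Here $W_j$ is a free product, and the edges of $T_j$ are the pairs $(\xi,f)$ with $\xi\in W_j$ and $f$ an edge of $T_{j-1}$. If a line enters a vertex over $x$ by $(\xi,f)$ and leaves it by $(\xi',f')$, its \emph{label} there is $\xi^{-1}\xi'\in A_x=A_{I_j}$. The action of $W_j\rtimes F$ preserves labels.

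Let $\calL_j$ be the set of lines that lie over a line of $\calL_{j-1}$, have all labels in $\{1,c\}$, and have the property that any $\rho$ consecutive labels have product $1$. This family is $F$-invariant and contains the axis. Two of its lines that share more than $\rho$ edges lie over the same line and have $\rho$ consecutive labels in common. Their labels are $\rho$-periodic, so the two lines coincide. This proves (L3).

Apply Lemma \ref{lem:select} to $\calL_{j-1}$ and $\rho$ to get a set $E_j$ of edges of $T_{j-1}$. Define $\eta(x)\in W_j$, for vertices $x$ of $T_{j-1}$, by $\eta(o)=1$ and the following rule for each edge $f$ from $x$ to $y$:
\begin{equation}\label{eq:eta}
\eta(y)=\eta(x)c_x\ \text{ if }f\in E_j,\qquad\eta(y)=\eta(x)\ \text{ otherwise.}
\end{equation}
Define an endomorphism $\psi$ of $W_j$ by $\psi(\lambda_x)=\eta(x)\lambda_x\eta(x)^{-1}$. For $f\in E_j$ as above, $\psi(c_x)=\eta(x)c_x\eta(x)^{-1}=\eta(y)c_x\eta(y)^{-1}$. Induction on $d(o,x)$ then gives $\psi(\eta(x))=\eta(x)^{-1}$. It follows that $\psi$ is an involution. The formula
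\[
\chi(\xi A_x,x)=(\psi(\xi)\eta(x)A_x,x)
\]
defines an involutive automorphism of $T_j$, which sends the edge $(\xi,f)$ to $(\psi(\xi)\eta(y),f)$, where $y$ is the terminal vertex of $f$. Put $\varphi_j=\varphi_{j-1}^+\circ\chi$.

The map $\chi$ multiplies a label by $c$ when the outgoing edge lies over $E_j$, and leaves it unchanged otherwise. This gives the following description.
\begin{itemize}
\item[(L4)] $\varphi_j\calL_j$ is the set of lines over $\varphi_{j-1}\calL_{j-1}$ with labels in $\{1,c_j\}$ such that any $\rho_j$ consecutive labels have product $c_j$.
\end{itemize}
This family is $F$-invariant, which completes (L2).

\subsubsection*{Even $j$}
Write $\rho=\rho_{j-1}$. Join distinct vertices $x,y$ of $T_{j-1}$ in $\Gamma_j$ if $[x,y]$ shares at most $\rho$ edges with each line of $\calL_{j-1}$. This graph is hereditary. By (L2) at the previous step, both $\Gamma_j$ and $\Gamma_j'$ are $F$-invariant. Put $\varphi_j=\varphi_{j-1}^+$. Let $\calL_j$ consist of the lines $\{(\xi W_{\st(x)},x)\}_{x\in\ell}$, for $\xi\in W_j$ and $\ell\in\calL_{j-1}$. Conditions (L1) and (L2) are immediate.

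If $x,y\in\ell$ and $d(x,y)>2\rho$, then for any vertex $v$, one of $[v,x]$ and $[v,y]$ shares more than $\rho$ edges with $\ell$. So $\st(x)\cap\st(y)=\emptyset$. Two lines of $\calL_j$ that share more than $2\rho$ edges therefore have the same $\ell$, and their parameters satisfy $\xi^{-1}\xi'\in W_{\st(x)}\cap W_{\st(y)}=1$ for such $x,y$. This proves (L3).

\medskip
Let $G$ be the group of the tower $(T_j)$, and $H$ the group of the tower $(T_j')$.

\section{SBE and $\kappa$-Morse boundaries of groups}\label{sec:proof}

Theorem \ref{th:B} is the conjunction of Propositions \ref{prop:sbe}, \ref{prop:morse} and \ref{prop:empty}.

\subsection{The sublinear biLipschitz equivalence}
Given a word $w$, define a word $\Phi(w)$ as follows. For each odd $j$, consider the letters $t^{\pm1}$ at which the walk of $w$ in $T_{j-1}$ crosses an edge of $E_j$. Insert $c_j$ just before such a letter if it is $t$, and just after it if it is $t^{-1}$. Thus insertions take place at the initial vertex of the edge. Only finitely many $j$ contribute, since $d(o,E_j)\ge\rho_j/3$. Insertions at the same place are ordered by increasing $j$.

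\begin{lemma}
The map $\Phi$ induces a bijection $G\to H$.
\end{lemma}

\begin{proof}
We claim that, for all words $w$, we have $\Phi(w)o=\varphi_j(wo)$ in $T_j'$, and that for $j\ge1$
\[
\omega_j'(\Phi(w))=
\begin{cases}
\varphi_{j-1}\big(\omega_j(w)\big)&\text{if $j$ is even,}\\
\varphi_{j-1}\big(\psi(\omega_j(w))\,\eta(wo)\big)&\text{if $j$ is odd.}
\end{cases}
\]
For $j=0$ the claim holds because $\Phi(w)=w$ in $G_0$. Assume it for $j-1$. Then the letters of $w$ are read at corresponding vertices of $T_{j-1}$ and $T_{j-1}'$. An inserted word $c_i$ with $i\neq j$ is read at a single vertex and is trivial in $A_{I_j}$, so it contributes nothing to $\omega_j'$. This proves the formula for even $j$. For odd $j$ we use induction on $|w|$. For a letter $\lambda$ read at $x$, the inductive step is the identity $\psi(\xi\lambda_x)\eta(x)=\psi(\xi)\eta(x)\lambda_x$. For a letter $t^{\pm1}$ it is \eqref{eq:eta}. The formula for $\omega_j'$ gives $\Phi(w)o=\varphi_j(wo)$, by the definition of $\varphi_j$.

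By the claim, words that are equal in $G$ have images that are equal in $H$. Now exchange the two towers and replace $E_j$ by $\varphi_{j-1}E_j$. Since $\chi$ is an involution, this replaces each $\varphi_j$ by its inverse, and we obtain a map $\Psi\colon H\to G$ with the same properties. The word $\Psi\Phi(w)$ is $w$ with each insertion made twice. The $c_j$ are commuting involutions, so $\Psi\Phi=\mathrm{id}$. Likewise $\Phi\Psi=\mathrm{id}$.
\end{proof}

The next lemma keeps the multiplicative errors of the different scales from accumulating. Call a word $v$ \emph{$j$-wide} if $\sigma(v)=0$ and some prefix $u$ of $v$ has $|\sigma(u)|\ge n_j/4$. Let $k_j(w)$ be the largest number of disjoint $j$-wide subwords of $w$.

\begin{lemma}\label{lem:count}
For every word $w$, $\sum_{j\ge1}n_jk_j(w)\le4|w|$.
\end{lemma}

\begin{proof}
Put $m_j=n_j/4$. We show by induction on $j$ that $\sum_{1\le i\le j}m_ik_i(w)\le|w|-|\sigma(w)|$; for $j=0$ the sum is empty. Take $k=k_j(w)$ disjoint $j$-wide subwords. Cut $w$ at their ends and at the ends of the witnessing prefixes. The resulting pieces $w_l$ satisfy
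\[
\sum_l|\sigma(w_l)|\ge|\sigma(w)|+2km_j,\qquad k_i(w)\le3k+\sum_lk_i(w_l).
\]
Since $3\sum_{i<j}m_i\le m_j$, the induction hypothesis for the pieces gives
\[
\sum_{i\le j}m_ik_i(w)\le2km_j+\sum_l\big(|w_l|-|\sigma(w_l)|\big)\le|w|-|\sigma(w)|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sbe}
The bijection $\Phi\colon G\to H$ is a $(6000,\theta)$-SBE.
\end{proposition}

\begin{proof}
Let $x,y\in G$ and $r=\max(\|x\|,\|y\|)$. Let $w$ be a geodesic word for $x^{-1}y$. Then $\Phi(x)^{-1}\Phi(y)$ is represented by $w$ with the insertions prescribed by its walks starting at $xo$. These walks stay within $2r$ of $o$, so $c_j$ is inserted only if $\rho_j\le6r$. Let $J$ be the largest such odd $j$. If there is none, read $n_J=0$ below.

We cancel inserted words in pairs, treating the odd $j$ in decreasing order. Let $\nu_j$ be the number of copies of $c_j$ that survive. Consider the gap between two consecutive copies of $c_j$. Let $v$ be the part of $w$ in this gap, and let $v'$ be the current content of the gap, insertions included. Call the gap \emph{bad} in the following three cases.
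\begin{enumerate}
\item The two copies come from different edges of $E_j$. This happens at most $3|w|/\rho_j$ times.
\item They come from the same edge and $v$ is $j$-wide. This happens at most $k_j(w)$ times.
\item The word $v'$ contains a surviving $c_i$ with $i>j$. This happens at most $\sum_{i>j}\nu_i$ times.
\end{enumerate}
Suppose that the gap is not bad. Then $v$ stabilizes $e\in T_{j-1}$, so $v$ and $v'$ are trivial in $G_0$. The word $v'$ fixes $o\in T_{j-1}'$. Here we use that the deleted words $c_i$, $i>j$, act trivially on that tree. Since $v$ is not $j$-wide and only words $c_i$ with $i<j$ have been inserted in it, $\rg_{T'_{j-1}}(v')<n_j$. By Lemma \ref{lem:small}, $v'$ fixes $o\in T_j'$. Lemma \ref{lem:tower}(2) then gives $c_jv'c_j=v'$ in $H$.

So in each run of copies of $c_j$ not separated by a bad gap, all but at most one can be cancelled. Hence
\[
\nu_j\le1+3|w|/\rho_j+k_j(w)+\sum_{i>j}\nu_i.
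\]
Multiply by $n_j$ and sum over the odd $j\le J$. We have $\sum n_j/\rho_j\le1$ and $\sum_{j<i}n_j\le n_i/2$. By Lemma \ref{lem:count}, the sum $S=\sum n_j\nu_j$ satisfies $S\le2n_J+7|w|+S/2$. Since $|c_j|\le401n_j$, we obtain
\[
d(\Phi x,\Phi y)\le|w|+401S\le5615\,d(x,y)+1604\,n_J.
\]
By \eqref{eq:scales}, $n_J\le6\cdot10^{-5}\min(r,\theta(r))$. Therefore
\[
d(\Phi x,\Phi y)\le6000\,d(x,y)+\theta(r)/10,\qquad\|\Phi y\|\le6000\|y\|.
\]
The same estimate holds for $\Psi$. It gives $d(x,y)\le6000\,d(\Phi x,\Phi y)+600\,\theta(r)$, which implies the lower bound.
\end{proof}

\subsection{A Morse element in $G$}

\begin{proposition}\label{prop:morse}
The line $\{t^i\}$ is a Morse geodesic in $G$.
\end{proposition}

\begin{proof}
It is a geodesic because $G$ maps onto $\langle t\rangle$. We first prove middle recurrence: for each $C$ there is $D(C)$ such that, for $n\ge12$, every word $w$ of length at most $Cn$ representing $t^n$ has a prefix within $D(C)$ of some $t^k$ with $n/3\le k\le2n/3$.

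Put $M_j=1$ for odd $j$ and $M_j=2\rho_{j-1}+1$ for even $j$. By (L1), two vertices of the axis of $T_{j-1}$ at distance $M_j$ have disjoint stars in $\Gamma_j$. By \eqref{eq:scales}, $M_j/n_j\to0$.

For $0\le i<n$, the walk of $w$ in $T_j$ crosses $t^ie$. So some prefix $u$, followed in $w$ by the letter $t$, has $ue=t^ie$ in $T_j$. The set of these prefixes decreases with $j$, so it stabilizes. Let $u_i$ be the shortest prefix that works for all $j$, and put $u_n=w$. Then $u_{i+1}=u_itv_i$ for a word $v_i$ that is trivial in $G_0$ and fixes $o$ in every $T_j$. Moreover $\omega_j(u_i)\in W_{\st(t^io)}$ and $\omega_j(u_n)=1$.

Choose $k\in[\lceil n/3\rceil,n]$ maximizing $|u_k|-4Ck$. Then $k\le\lceil n/3\rceil+n/4\le2n/3$, and $|u_{k'}|-|u_k|\le4C(k'-k)$ for all $k'\ge k$. Put $g=t^{-k}u_k$, so that $g\in K_0$ and $\omega_j(g)\in W_{\st(o)}$ for all $j$. For each $j$, write $u_{\min(k+M_j,n)}=u_ky_j$, where $|y_j|\le4CM_j$. The retraction $\pi\colon W_j\to W_{\st(o)}$ kills the element $\omega_j(gy_j)=\omega_j(g)\,(g\cdot\omega_j(y_j))$. Hence
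\[
\omega_j(g)=\pi\big(g\cdot\omega_j(y_j)\big)^{-1}.
\]
The right side depends only on $y_j$ and on the class of $g$ modulo $K_{j-1}$. If $4CM_j<n_j$, then Lemma \ref{lem:small} applies to each $v_i$ in $y_j$, so $\omega_j(y_j)=1$ and $\omega_j(g)=1$. This covers all $j$ beyond a bound depending on $C$. By induction on $j$, the element $g\in G$ is therefore determined by a bounded number of words of bounded length. It lies in a finite set that depends only on $C$, which proves middle recurrence.

The Morse property follows as in \cite{ADT}. Let $\beta$ be an edge path with endpoints on the line, each of whose subpaths has length at most $qd+Q$, where $d$ is the distance between its ends. Fix an integer $D>\max(D(3q),Q+2)$. Take a maximal subpath of $\beta$ at distance at least $D$ from the line, and join its ends to the line by geodesics of length $D$. This gives a path from some $t^i$ to some $t^{i\pm n}$. If $n\ge10D$, this path has length at most $3qn$ and stays at distance at least $D$ from the middle third, which is impossible. So $n<10D$, and the length of the subpath is bounded in terms of $q$ and $Q$.
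\end{proof}

\subsection{No $\kappa$-Morse rays in $H$}

Suppose that $\gamma$ is a $\kappa$-Morse geodesic ray from the identity in the Cayley graph of $H$. Let $m$ be given by Lemma \ref{lem:middle}.

\begin{lemma}\label{lem:involutions}
Let $j\ge1$ and $n=n_j$, and let $r<s$ be integers with $s-r\ge100n$. If $\iota_1=\gamma(r)z_n\gamma(r)^{-1}$ and $\iota_2=\gamma(s)z_n\gamma(s)^{-1}$ commute, then $n\le20m\kappa(s)$.
\end{lemma}

\begin{proof}
Put $h=m\kappa(s)$ and suppose that $n>20h$. The involutions $\iota_1$ and $\iota_2$ move $\gamma(r)$ and $\gamma(s)$, respectively, by at most $5n$. Consider the path
\[
\gamma(r)\to\iota_1\gamma(r)\Rightarrow\iota_1\gamma(s)\to\iota_1\iota_2\gamma(s)\Rightarrow\iota_1\iota_2\gamma(r)\to\iota_2\gamma(r)\Rightarrow\iota_2\gamma(s)\to\gamma(s).
\]
Here $\Rightarrow$ is a translate of $\gamma[r,s]$ or of its reverse, and $\to$ is a geodesic of length at most $5n$. If $\iota_1=\iota_2$, stop after the first three pieces. The path has length at most $4(s-r)$. Each short piece lies either within $10n$ of $\gamma(r)$ or $\gamma(s)$, or at distance at least $s-r-10n$ from one of them. So it stays more than $h$ away from the middle third. By Lemma \ref{lem:middle}, there are a nontrivial $\iota\in\langle\iota_1,\iota_2\rangle$ and times $r',s'\in[r,s]$ with
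\[
d(\iota\gamma(r'),\gamma(s'))\le h.
\]
Since $\iota^2=1$, this condition is symmetric in $r'$ and $s'$. Choose such a pair with $s'-r'\ge0$ minimal.

If $s'-r'>10h$, apply Lemma \ref{lem:middle} to the path $\gamma(r')\to\iota\gamma(s')\Rightarrow\iota\gamma(r')\to\gamma(s')$. Its two short pieces have length at most $h$, so they stay more than $h$ away from the middle third of $\gamma[r',s']$. We obtain a pair of times with a smaller difference, contrary to minimality. Hence $s'-r'\le10h$, and $\iota$ moves $\gamma(r')$ by at most $11h<n-1$. But $\iota$ is a nontrivial element in the image of $K'_{j-1}$. This contradicts Lemma \ref{lem:tower}(1).
\end{proof}

\begin{proposition}\label{prop:empty}
$\pka H=\emptyset$.
\end{proposition}

\begin{proof}
Let $\gamma$ be as above and let $j$ be odd. Let $w$ be the word formed by the first $100n_{j+1}$ letters of $\gamma$, and let $S$ be the subtree of $T_j'$ traced by its walk.

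\emph{Case 1: $S$ shares at most $\rho_j$ edges with each line of $\varphi_j\calL_j$.} The vertices of $S$ are then pairwise adjacent in $\Gamma_{j+1}'$. Put $z=z_{n_{j+1}}$. The element $\omega_{j+1}'(w)$ lies in the direct product of the factors $A_x$, $x\in S$. The elements $\omega_{j+1}'(z)$ and $\omega_{j+1}'(wzw^{-1})$ are central in this product. Since $z\in K_j'$, it follows that $[z,wzw^{-1}]\in K_{j+1}'$. This commutator has length at most $420n_{j+1}<n_{j+2}$, so it is trivial in $H$ by Lemma \ref{lem:tower}(1). Lemma \ref{lem:involutions} gives $n_{j+1}\le20m\kappa(100n_{j+1})$.

\emph{Case 2: $S$ contains $\rho_j+1$ consecutive edges of a line of $\varphi_j\calL_j$.} By (L4), two consecutive edges among these meet with label $c_j$. Consider two times at which the walk is at their common vertex, one just before or after it crosses each edge. The subword $u$ of $w$ between these times fixes $o\in T_j'$, and $\omega_j'(u)$ is the copy of $c_j$ in $A_o$. Excursions in $T_j'$ contribute nothing to $\omega_j'$, because $W_j'$ acts freely on the edges. So the word $u_o$ of letters read at $o\in T_j'$ represents $c_j$ in $A_{I_j}$. It is trivial in $A_\emptyset$ and nontrivial in $A_{\{100n_j\}}$. By \eqref{eq:hall}, its range is at least $100n_j$.

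Thus $w$ has a subword $v$ that fixes $o\in T_j'$ and has $|\sigma(v)|\ge100n_j$. Choose a shortest one, and say that it labels $\gamma[r,s]$. Then $s-r\ge100n_j$, and $\rg_{T_j'}(v)=100n_j$ by minimality. By Lemma \ref{lem:tower}(2), $v$ commutes with $z_{n_j}$. So Lemma \ref{lem:involutions} applies with $\iota_1=\iota_2$, and gives $n_j\le20m\kappa(100n_{j+1})$.

In both cases, \eqref{eq:scales} yields $n_j\le2000m\,\kappa(n_{j+1})\le2000m\,n_j/N_j$. This is false for large $j$.
\end{proof}

This completes the proof of Theorem \ref{th:B}. In Corollary \ref{cor:C}, the implication (1)$\Rightarrow$(2) is the theorem of Pallier and Qing, the implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial, and (4)$\Rightarrow$(1) is Theorem \ref{th:B}.

\begin{remark}\label{rem:fp}
There is an unbounded $\theta$ for which any two $\theta$-SBE finitely presented groups are quasi-isometric. To see this, enumerate the pairs of finitely presented groups that are not quasi-isometric. By compactness, there is a radius $r_n$ such that none of the first $n$ pairs admits base-point preserving maps that satisfy, on the balls of radius $r_n$, the inequalities of mutually quasi-inverse $(n,n^2)$-quasi-isometries. Choose an unbounded sublinear $\theta$ with $\theta(r_n)\le n+1$. A $\theta$-SBE and its inverse would be such maps for all large $n$. So, for this $\theta$ and $\kappa=1$, the groups in Theorem \ref{th:B} cannot both be finitely presented.
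\end{remark}

\end{document}
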